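\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\QED}{$\Box$}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\w}{{\rm w}}
\newcommand{\gs}{\gamma_r^*}
\newcommand{\ccon}{c_{\rm con}}

\begin{document}

\title{A three-eighths bound on the restrained \\ domination number of connected cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S$ of vertices in a graph $G$ is a restrained dominating set if each vertex outside $S$ has both a neighbor in $S$ and a neighbor outside $S$. The smallest size of such a set is the restrained domination number $\gamma_r(G)$. Bre\v{s}ar and Henning showed that $\gamma_r(G) \le \frac{2}{5}n$ for every cubic graph $G$ of order~$n$, with equality for the Petersen graph. We show that the coefficient $\frac25$ can be lowered to $\frac38$, the coefficient in Reed's bound on the ordinary domination number: every connected cubic graph $G$ of order~$n$ satisfies $\gamma_r(G) \le \frac{3}{8}n + \frac12$.
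\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph $G$ is \emph{dominating} if each vertex outside $S$ has a neighbor in $S$. It is a \emph{restrained dominating set}, or RD-set, if each vertex outside $S$ also has a neighbor outside $S$. The smallest sizes of such sets are the \emph{domination number} $\gamma(G)$ and the \emph{restrained domination number} $\gamma_r(G)$, respectively. Thus $\gamma(G) \le \gamma_r(G)$.

Let $G$ be a cubic graph of order~$n$. Reed~\cite{Re} proved that $\gamma(G) \le \frac38 n$, and Kostochka and Stocker~\cite{KS} obtained $\gamma(G) \le \frac{5}{14}n$ when $G$ is connected and $n > 8$. For restrained domination, Hattingh and Joubert~\cite{HJ} proved that $\gamma_r(G) \le \frac{5}{11}n$. Bre\v{s}ar and Henning~\cite{BH} improved this to $\gamma_r(G) \le \frac25 n$, confirming a conjecture from~\cite{He}. To our knowledge this is the best bound so far, even for connected graphs of large order. It is attained by disjoint unions of Petersen graphs, but these examples say nothing about large connected graphs.

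\begin{problem}
Find the infimum $\ccon$ of the numbers $c$ such that $\gamma_r(G) \le c \cdot n(G)$ for all but finitely many connected cubic graphs $G$.
\end{problem}

For every $k \ge 3$, Kelmans~\cite{Ke} constructed a connected cubic graph of order $20k$ with domination number $7k$. The known bounds are therefore as follows.

\begin{theorem}{\rm (\cite{BH,Ke})}
\label{t:known}
$\frac{7}{20} \le \ccon \le \frac25$.
\end{theorem}

Our main result closes half of this gap.

\begin{theorem}
\label{t:main}
If $G$ is a connected cubic graph of order~$n$, then $\gamma_r(G) \le \frac38 n + \frac12$.
\end{theorem}

\begin{corollary}
\label{c:main}
We have $\frac{7}{20} \le \ccon \le \frac38$. Moreover, the following hold for every connected cubic graph $G$ of order~$n$.
\begin{enumerate}
\item[{\rm (a)}] $\gamma_r(G) \le \lceil \frac38 n \rceil$.
\item[{\rm (b)}] If $n \equiv 0$ or $6 \pmod 8$, then $\gamma_r(G) \le \frac38 n$.
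\item[{\rm (c)}] If $n > 20$, then $\gamma_r(G) < \frac25 n$.
\end{enumerate}
\end{corollary}

The Petersen graph shows that the additive term in Theorem~\ref{t:main} cannot be made smaller than~$\frac14$. We expect that $\gamma_r(G) \le \frac38 n$ holds for every other connected cubic graph. We do not prove this: when $n \equiv 2$ or $4 \pmod 8$, our bound allows one more vertex.

We deduce Theorem~\ref{t:main} from an inequality for subcubic graphs in which each missing edge records whether its deleted end was placed in the RD-set. Several ingredients come from earlier work. The two kinds of record correspond to the two types of near restrained dominating sets in~\cite{BH}. Marking vertices that are already dominated is the method of Dorbec and Henning~\cite{DH}, also used by Cheng, Shen and Zhang~\cite{CSZ}. The term $3n-m$ in our weight function comes from the bound $4\gamma \le 3n-m$ for isolate-free subcubic graphs of order~$n$ and size~$m$, due to Fisher, Fraughnaugh and Seager~\cite{FFS} and Rautenbach~\cite{Ra}. In contrast with~\cite{BH}, we do not list a family of exceptional graphs. We allow every connected graph one extra unit of weight, and we choose the reductions so that the graph stays connected. Bridges are handled by considering weights modulo~$4$.

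The paper is organized as follows. Section~\ref{S:key} states the key result, Theorem~\ref{t:key}, and describes the reductions. Section~\ref{S:prelim} relates the parameter in that theorem to $\gamma_r$. The key result is proved in Section~\ref{S:proof-key} and the main result in Section~\ref{S:proof-main}.

\section{Key result}
\label{S:key}

A \emph{marked graph} is a simple graph $G$ of maximum degree at most~$3$ in which each vertex $v$ carries $3 - \deg_G(v)$ \emph{stubs}. Every stub has a fixed color, black or white. A vertex is \emph{marked} if it carries a black stub. A cubic graph is a marked graph without stubs.

A \emph{coloring} of $G$ makes each vertex black or white. A vertex \emph{sees} the colors of its neighbors and of its stubs. It is \emph{satisfied} if it is white and sees both colors. The \emph{cost} of a coloring is the number of vertices that are not satisfied; in particular, every black vertex contributes to the cost. Let $\gs(G)$ be the minimum cost of a coloring of $G$. If $G$ has $n(G)$ vertices, $m(G)$ edges and $k(G)$ marked vertices, then its \emph{weight} is
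\[
\w(G) = 3n(G) - m(G) - k(G).
\]
Stubs are not counted as edges. Both $\gs$ and $\w$ are additive over components.

Let $B$ be the marked graph consisting of one vertex with three black stubs. A marked graph is \emph{admissible} if it is connected, has at least one stub, and is different from $B$.

\begin{theorem}
\label{t:key}
If $G$ is an admissible marked graph, then $4\gs(G) \le \w(G) + 1$.
\end{theorem}

\subsection{Notation}

A \emph{leaf} is a vertex of degree~$1$. If $xy$ is a bridge of a connected marked graph $G$, then the component of $G - xy$ containing $y$ is the \emph{branch of $xy$ at $y$}. This branch is a \emph{hook} if it consists of $y$ and a marked leaf adjacent to $y$, and $y$ carries a white stub. A \emph{twig} is a branch that is a single leaf or a hook.

\subsection{Reductions}

A \emph{reduction} of a marked graph $G$ is given by a nonempty set $X \subseteq V(G)$ and a color for each vertex of $X$. The \emph{reduced graph} $G'$ is obtained by deleting $X$ and replacing every edge $xy$ with $x \in X$ and $y \notin X$ by a stub at $y$ that has the color of $x$. When we name the black vertices of $X$, all its other vertices are white.

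The \emph{price} $t$ of the reduction is the number of vertices of $X$ that are black, or that do not see both colors among their stubs and their neighbors in $X$. Combining the colors on $X$ with an optimal coloring of $G'$ gives
\begin{equation}
\label{e:price}
\gs(G) \le \gs(G') + t.
\end{equation}
The \emph{gain} of the reduction is
\begin{equation}
\label{e:gain}
\w(G) - \w(G') = 3|X| - e(X) - k(X) + j.
\end{equation}
Here $e(X)$ counts the edges with at least one end in $X$, $k(X)$ counts the marked vertices in $X$, and $j$ counts the unmarked vertices outside $X$ that have a black neighbor in $X$.

If $G$ is connected, then every component of $G'$ has a stub. Such a component is therefore admissible whenever it has a white stub or at least two vertices.

\section{Preliminary result}
\label{S:prelim}

The following lemma shows that the unsatisfied white vertices of a cubic graph can be repaired at no extra cost.

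\begin{lemma}
\label{l:cost}
If $G$ is a cubic graph, then $\gs(G) = \gamma_r(G)$.
\end{lemma}
\proof If the black vertices form an RD-set $S$, then the cost is $|S|$. Hence $\gs(G) \le \gamma_r(G)$.

For the converse, choose a coloring of minimum cost with as many black vertices as possible. Suppose that a white vertex $u$ is not satisfied. If all neighbors of $u$ are black, then making $u$ black does not change the cost, contrary to our choice. So all neighbors of $u$ are white.

Suppose that $u$ is the only white neighbor of some neighbor $z$ of $u$. If we make $z$ black, then $u$ becomes satisfied, and no vertex other than $z$ ceases to be satisfied. If there is no such neighbor $z$, then we make $u$ black, and no vertex ceases to be satisfied. Both cases contradict our choice. Thus every white vertex is satisfied, and the black vertices form an RD-set of size $\gs(G)$.~\QED

\section{Proof of key result}
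\label{S:proof-key}

We restate the result to be proved.

\medskip
\noindent\textbf{Theorem~\ref{t:key}.} \emph{If $G$ is an admissible marked graph, then $4\gs(G) \le \w(G) + 1$.}

\medskip
\proof Assume that the theorem is false, and let $G$ be a counterexample with the fewest vertices. A single vertex with three white stubs has $\gs = 1$ and weight~$3$, and a single vertex with stubs of both colors has $\gs = 0$. Hence $n(G) \ge 2$. We restrict the structure of $G$ in a sequence of claims. The first follows at once from~(\ref{e:price}) and the minimality of $G$.

\begin{claim}
\label{c:red}
No reduction of $G$ with price $t$ and gain at least $4t$ has an empty or admissible reduced graph.
\end{claim}

\begin{claim}
\label{c:marks}
No vertex has stubs of both colors, and no two marked vertices are adjacent.
\end{claim}
\proof A vertex with stubs of both colors is a leaf. Coloring it white is a reduction with price~$0$ and gain~$1$, contradicting Claim~\ref{c:red}.

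Coloring two adjacent marked vertices white is a reduction with price~$0$ and gain at least $6-3-2 = 1$. The reduced graph $G'$ has at most two components, each with a white stub. Hence $4\gs(G) \le \w(G') + 2 \le \w(G) + 1$, a contradiction.~\smallqed

\begin{claim}
\label{c:twig}
Let $xy$ be a bridge such that $x$ is not a marked leaf. If the branch $H$ of $xy$ at $y$ is a tree, then $H$ is a twig.
\end{claim}
\proof Take a counterexample with $H$ smallest. Then $y$ is not a leaf, and each edge at $y$ other than $xy$ leads to a twig.

Suppose that none of these twigs is a marked leaf. Reduce with $X = V(H)$ and $y$ black. The price is~$1$. In~(\ref{e:gain}), an unmarked leaf together with its edge contributes~$2$, and a hook together with its two edges contributes~$3$. The vertex $y$ together with $xy$ contributes~$2$ if $y$ is unmarked and $1$ if $y$ is marked. In the latter case $x$ is unmarked by Claim~\ref{c:marks}, and so $j = 1$. The gain is therefore at least~$4$. The reduced graph is connected, and it is not $B$ since $x$ is not a marked leaf. This contradicts Claim~\ref{c:red}.

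Hence $y$ is adjacent to a marked leaf $z$. If $y$ has a stub, then this stub is white by Claim~\ref{c:marks}, and $H$ is a hook. So there is a second twig at $y$. If it is a leaf $z'$, then reducing with $X = \{y,z,z'\}$ and $z'$ black has price~$1$ and gain at least $9-3-2 = 4$, contradicting Claim~\ref{c:red}.

The second twig is therefore a hook. Obtain $G'$ by deleting the three vertices of $H - y$ and giving $y$ two white stubs. Then $G'$ is admissible and $\w(G') = \w(G) - 4$. Extend an optimal coloring of $G'$ by making the three deleted vertices white. Exactly one of them is not satisfied: it is $z$ if $y$ is black, and the unmarked vertex of the hook if $y$ is white. Thus $4\gs(G) \le 4\gs(G') + 4 \le \w(G) + 1$, a contradiction.~\smallqed

\begin{claim}
\label{c:tree}
The graph $G$ contains a cycle.
\end{claim}
\proof Suppose that $G$ is a tree. If every edge is incident with a marked leaf, then $G$ is a star whose center is unmarked and whose other vertices are marked. In this case $\w(G) \ge 4$ and the all-white coloring has cost~$1$.

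Otherwise, by Claim~\ref{c:twig}, some edge has two branches each of which is an unmarked leaf or a hook. If one of them is a leaf, then $\w(G) \ge 5$, and making only this leaf black has cost~$1$. If both are hooks, then $\w(G) = 7$ and the all-white coloring has cost~$2$. In no case is $G$ a counterexample.~\smallqed

\begin{claim}
\label{c:bridge}
No bridge has a cycle in both of its branches.
\end{claim}
\proof Suppose otherwise. Choose such a bridge $xy$, with branch $F$ at $x$ and branch $H$ at $y$, so that $H$ is smallest. Then $y$ lies on a cycle. Hence $y$ is unmarked, it has two neighbors in $H$, and $H - y$ is connected. Both $F$ and $H$ have at least three vertices.

Let $F^\circ$ and $F^\bullet$ be obtained from $F$ by adding a white or a black stub at $x$, respectively. Define $H^\circ$ and $H^\bullet$ in the same way at $y$, and let $H^+$ be obtained from $H$ by attaching a marked leaf to $y$. These five marked graphs are admissible and smaller than $G$. Write $\w(H^\circ) = 4q + r$ with $r \in \{0,1,2,3\}$. Then
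\[
\w(H^\bullet) = 4q+r-1, \qquad \w(H^+) = 4q+r+1, \qquad \w(G) = \w(F^\circ) + 4q + r - 1.
\]

Let $a$ and $s$ be the minimum costs of colorings of $H^\circ$ in which $y$ is white and black, respectively. Put $a' = \min\{a,s+1\}$ and $b = \gs(H^\bullet)$. A coloring of $F^\circ$ or $F^\bullet$ extends to $G$ at an additional cost of at most
\begin{equation}
\label{e:glue}
\left\{
\begin{array}{ll}
b & \mbox{if $x$ is black,} \\
s & \mbox{if $x$ is white and the added stub is black,} \\
a' & \mbox{if $x$ is white and the added stub is white.}
\end{array}
\right.
\end{equation}
In the last case, the alternative $s+1$ holds because making $y$ black affects no vertex of $F$ other than $x$.

We next bound these quantities. Take an optimal coloring of $H^+$ and restrict it to $H^\circ$. If $y$ is black, then the added leaf is not satisfied, so $s + 1 \le \gs(H^+)$. If $y$ is white, then the restriction does not increase the cost: only $y$ can cease to be satisfied, and this happens only if the added leaf is black. Hence $a' \le \gs(H^+)$.

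Let $i$ be the number of unmarked neighbors of $y$ in $H$. Coloring $y$ black is a reduction of $H^\circ$ with price~$1$, gain $1+i$ and an admissible reduced graph. The minimality of $G$ now gives
\[
\begin{array}{ll}
4b \le 4q + r, & 4\min\{a,s\} \le 4q+r+1, \\[2pt]
4a' \le 4q+r+2, \qquad & 4s \le 4q + r + 4 - i.
\end{array}
\]
In particular, $b \le q$, $a' \le q+1$ and $s \le q+1$.

Suppose that $r \in \{1,2\}$. Then $a' \le q$ or $s \le q$. By~(\ref{e:glue}), we have $\gs(G) \le \gs(F') + q$ for some $F' \in \{F^\circ,F^\bullet\}$. Since $\w(F') \le \w(F^\circ)$, this gives $4\gs(G) \le \w(F^\circ) + 1 + 4q \le \w(G) + 1$, a contradiction.

Suppose that $r = 3$. Obtain $G'$ by replacing $H$ with an unmarked leaf $y$, so that $\w(G') = \w(G) - 4q$. In a coloring of $G'$ with $x$ white, this leaf is not satisfied. Hence~(\ref{e:glue}) gives $\gs(G) \le \gs(G') + q$, and so $4\gs(G) \le \w(G) + 1$, a contradiction.

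Thus $r = 0$, and so $a' \le q$. Suppose that $i = 2$, which implies $s \le q$. Then $\gs(G) \le \min\{\gs(F^\circ),\gs(F^\bullet)\} + q$. If $x$ is unmarked, then $4\gs(F^\bullet) \le \w(F^\bullet) + 1 = \w(F^\circ)$. If $x$ is marked, then it is a leaf of $F^\circ$ with stubs of both colors. Coloring it white has price~$0$ and gain~$1$, whence $4\gs(F^\circ) \le \w(F^\circ)$. In both cases $4\gs(G) \le \w(F^\circ) + 4q = \w(G) + 1$, a contradiction.

Therefore $y$ has a marked neighbor $p$ in $H$. The vertices $y$ and $p$ have degree~$2$ in $H$ and are consecutive on a cycle. Coloring both white is thus a reduction of $H^\bullet$ with price~$0$, gain~$1$ and an admissible reduced graph. Hence $4b \le 4q - 1$, that is, $b \le q-1$.

Obtain $G'$ by replacing $H$ with a hook whose unmarked vertex is $y$, so that $\w(G') = \w(G) - 4(q-1)$. In a coloring of $G'$ with $x$ white, at least one vertex of the hook is not satisfied, and neither is satisfied if $y$ is black. Since $b \le q-1$, $a' \le q$ and $s \le q+1$, it follows from~(\ref{e:glue}) that $\gs(G) \le \gs(G') + q - 1$. Once more $4\gs(G) \le \w(G) + 1$, a contradiction.~\smallqed

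\medskip
A connected bridgeless graph of maximum degree at most~$3$ has no cut-vertex. By Claims~\ref{c:twig}, \ref{c:tree} and~\ref{c:bridge}, the graph $G$ therefore consists of a $2$-connected graph $K$ and twigs attached to $K$.

\begin{claim}
\label{c:leaves}
Every twig attached to $K$ is a marked leaf.
\end{claim}
\proof Suppose that an unmarked leaf or a hook is attached to $x \in V(K)$. Let $X$ consist of $x$ and this twig, with $x$ black. The price is~$1$ and the reduced graph is admissible. The gain is $3+j$ for a leaf and $4+j$ for a hook, where $j$ counts the unmarked neighbors of $x$ in $K$. By Claim~\ref{c:red}, the twig is a leaf $y$ and $j = 0$.

Let $p$ be a neighbor of $x$ in $K$; it is marked. Reducing with $X = \{y,x,p\}$ and $y$ black has price~$1$ and gain $9-4-1 = 4$. Since $x$ is a leaf of the connected graph $K - p$, the reduced graph is connected. It also has a white stub, contradicting Claim~\ref{c:red}.~\smallqed

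\medskip
Each vertex of $K$ is now of exactly one of four kinds. It is \emph{large} if it has degree~$3$ in $K$, \emph{open} if it has a white stub, \emph{blocked} if it is adjacent to a marked leaf, and otherwise it is marked. For $v \in V(K)$, let $\mu(v)$ be the number of marked neighbors of $v$ in $K$.

The remaining reductions all have the same form. Let $v \in V(K)$, and let $Y$ be a set of unmarked neighbors of $v$, each of which is open or has a marked neighbor in $G$ other than $v$. The \emph{move} $(v,Y)$ is the reduction in which $v$ is the only black vertex and $X$ consists of $v$, the set $Y$, all marked neighbors in $G$ of vertices of $Y$, and the leaf at $v$ if $v$ is blocked. Its price is~$2$ if $v$ is blocked and $1$ otherwise. No component of its reduced graph is $B$, because a marked leaf at $v$ belongs to $X$.

Let $f(v) = 0$ if $v$ is large or marked, $f(v) = 1$ if $v$ is open, and $f(v) = 2$ if $v$ is blocked. For $y \in Y$, let $\mu_v(y)$ count the marked neighbors of $y$ in $K - v$.

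\begin{claim}
\label{c:move}
The following hold for every move $(v,Y)$.
\begin{enumerate}
\item[{\rm (a)}] If $v$ has $j$ unmarked neighbors outside $Y$, then the gain is at least
\[
f(v) + \sum_{y \in Y} \big(1 + f(y) + \mu_v(y)\big) + j.
\]
\item[{\rm (b)}] If $Y \cup \{v\}$ contains at most one large vertex, then the gain is less than four times the price.
\end{enumerate}
\end{claim}
\proof (a) Assign each edge meeting $X$ to one of its ends in $X$, choosing $v$ if possible and otherwise a vertex of $Y$ if possible. In~(\ref{e:gain}), a vertex of $X$ contributes $3$, less the number of edges assigned to it, less a further $1$ if it is marked. So $v$ contributes $1$ if it is open and $0$ otherwise. A vertex of $Y$ contributes at least $2$ if it is open and at least $1$ otherwise. Each marked leaf in $X$ contributes~$2$. Each marked vertex of $K - v$ in $X$ contributes at least the number of its neighbors in $Y$. Adding these contributions proves~(a).

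(b) The set $X \cap V(K)$ induces a connected subgraph. Delete its vertices from $K$ one at a time, starting with the large vertex if there is one, so that each later vertex is adjacent to an earlier one. The first deletion leaves a connected graph, and each later vertex has degree at most~$1$ when it is deleted. The reduced graph is thus empty or admissible, and Claim~\ref{c:red} applies.~\smallqed

\medskip
In the next two proofs, the gains are obtained from Claim~\ref{c:move}(a), and each move exhibited contradicts Claim~\ref{c:move}(b).

\begin{claim}
\label{c:open}
No vertex of $K$ is open.
\end{claim}
\proof Suppose that $u$ is open, with neighbors $y$ and $z$. If one of them, say $y$, is blocked, then $(u,\{y\})$ has gain at least $1+3$. If both are marked, then $(y,\{u\})$ has gain at least $3+1$, since the other neighbor of $y$ is unmarked. We may therefore assume that $y$ is open or large.

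Suppose that $z$ is unmarked. If $y$ is open or $\mu(y) \ge 1$, then $(u,\{y\})$ has gain at least $1+2+1$. Otherwise $y$ has three unmarked neighbors, and $(y,\{u\})$ has gain at least $2+2$.

Hence $z$ is marked. If $y$ is open or has an unmarked neighbor other than $u$, then $(y,\{u\})$ has gain at least $3+1$. Otherwise $y$ is large and $\mu(y) = 2$, and $(u,\{y\})$ has gain at least $1+3$.~\smallqed

\begin{claim}
\label{c:blocked}
Every large vertex $y$ has $\mu(y) \le 2$. Both neighbors in $K$ of a blocked vertex are large and have $\mu = 2$.
\end{claim}
\proof If $\mu(y) = 3$ and $p$ is a neighbor of $y$, then $(p,\{y\})$ has gain at least $3+1$.

Let $u$ be blocked, with neighbors $y$ and $z$ in $K$. If $y$ is marked, or is large with $\mu(y) \le 1$, then $y$ has an unmarked neighbor other than $u$, and $(y,\{u\})$ has gain at least $3+1$. The same applies to $z$. So each of $y$ and $z$ is blocked, or is large with $\mu = 2$. The move $(u,\{y,z\})$ has price~$2$ and gain at least $2+3+3$, which is a contradiction unless both $y$ and $z$ are large.~\smallqed

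\medskip
By Claims~\ref{c:marks}, \ref{c:open} and~\ref{c:blocked}, no two vertices of degree~$2$ in $K$ are adjacent. Thus $K$ arises from a cubic multigraph $\Gamma$, whose vertices are the large vertices, by subdividing some edges once. The multigraph $\Gamma$ is connected and has no loop, bridge or cut-vertex. We call an edge of $\Gamma$ \emph{plain} if it is not subdivided, and \emph{marked} or \emph{blocked} according to the kind of its subdividing vertex.

Both ends of a marked edge have $\mu \ge 1$, and both ends of a blocked edge have $\mu = 2$. Since $G$ has a stub, some edge of $\Gamma$ is not plain, and so some vertex of $\Gamma$ has $\mu \ge 1$. We call a set $T \subseteq V(\Gamma)$ \emph{separating} if $\Gamma - T$ has at least two components.

\begin{claim}
\label{c:sep}
Each of the following sets $T$ is separating.
\begin{enumerate}
\item[{\rm (a)}] $T = \{v,y\}$, where $vy$ is a plain edge and $\mu(v) < \mu(y)$.
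\item[{\rm (b)}] $T = \{y,z\}$, where $yz$ is a marked edge and $\mu(y) = \mu(z) = 2$.
\item[{\rm (c)}] $T = \{y,v,z\}$, where $yvz$ is a path of plain edges and $\mu(y) = \mu(v) = \mu(z) = 1$.
\item[{\rm (d)}] $T = \{v,y\}$, where $v$ and $y$ are joined by a plain edge and by a marked edge, and $\mu(v) = \mu(y) = 1$.
\end{enumerate}
\end{claim}
\proof In each case we give a move with price~$1$ and gain at least~$4$ whose set of deleted large vertices is $T$.

In (a), the move $(v,\{y\})$ has gain at least $(1 + \mu(y)) + (2 - \mu(v)) \ge 4$. In (b), let $p$ be the vertex subdividing the edge; the move $(p,\{y,z\})$ has gain at least $2+2$. In (c), the move $(v,\{y,z\})$ has gain at least $2+2$. In (d), the move $(v,\{y\})$ deletes a triangle of $G$, and its gain is $9-5-1+1 = 4$ by~(\ref{e:gain}).

Suppose that $T$ is not separating. Then at most one component of the reduced graph $G'$ contains vertices of $\Gamma$. Any other component comes from a subdivided edge with both ends in $T$. If this edge is marked, then its subdividing vertex was deleted by the move. If it is blocked, then both its ends have $\mu = 2$ and were colored white. The component is then an edge with exactly one marked end, which has weight~$4$ and $\gs = 1$. It follows that $4\gs(G') \le \w(G') + 1$, and so $4\gs(G) \le \w(G) + 1$, a contradiction.~\smallqed

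\medskip
Choose a smallest set $Z \subseteq V(\Gamma)$ that contains a vertex with $\mu \ge 1$ and is left by at most two edges of $\Gamma$. Such a set exists, since $V(\Gamma)$ has both properties.

Suppose that $Z \ne V(\Gamma)$. As $\Gamma$ is bridgeless, exactly two edges leave $Z$, and both $\Gamma[Z]$ and $\Gamma - Z$ are connected. These two edges have distinct ends in $Z$, for otherwise the third edge at their common end would be a bridge. We call these ends the \emph{terminals}. If $Z = V(\Gamma)$, there are no terminals. In both cases, counting degrees shows that $|Z|$ is even.

\begin{claim}
\label{c:nonsep}
If $yz$ is an edge of $\Gamma[Z]$ and $\mu(y) \ge 1$, then $\{y,z\}$ is not separating.
\end{claim}
\proof Since $\Gamma$ is cubic and has no cut-vertex, deleting a separating pair of adjacent vertices leaves exactly two components, and each of them is joined by exactly one edge to each vertex of the pair.

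Suppose that $\{y,z\}$ is separating, with components $C_1$ and $C_2$. Since $\Gamma - Z$ is connected or empty, we may assume that $V(C_2) \subseteq Z$. By the minimality of $Z$, every vertex of $C_2$ has $\mu = 0$. Let $v$ be the neighbor of $y$ in $C_2$. The edge $vy$ is plain, so $\{v,y\}$ is separating by Claim~\ref{c:sep}(a). The other two neighbors of $y$ must therefore lie in different components of $\Gamma - \{v,y\}$. However, both belong to $V(C_1) \cup \{z\}$, which induces a connected subgraph of $\Gamma - \{v,y\}$, a contradiction.~\smallqed

\medskip
By Claims~\ref{c:sep}(a) and~\ref{c:nonsep}, the ends of each plain edge of $\Gamma[Z]$ have the same value of $\mu$. The ends of every other edge have $\mu \ge 1$. As $\Gamma[Z]$ is connected, it follows that $Z = Z_1 \cup Z_2$, where $Z_i = \{v \in Z \colon \mu(v) = i\}$.

By Claims~\ref{c:sep}(b) and~\ref{c:nonsep}, every marked edge of $\Gamma[Z]$ has an end in $Z_1$. A vertex of $Z_2$ is incident with two marked edges, at most one of which leaves $Z$. Hence $Z_1 \ne \emptyset$.

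Each vertex of $Z_1$ is incident with one marked edge and two plain edges. Let $P$ be the graph with vertex set $Z_1$ formed by the plain edges inside $Z_1$. It is simple, being a subgraph of $G$. Every vertex of $P$ has degree~$2$ in $P$, except that a terminal whose edge leaving $Z$ is plain has degree~$1$.

\begin{claim}
\label{c:path}
If $yvz$ is a path in $P$, then $y$ and $z$ are the terminals.
\end{claim}
\proof The set $T = \{y,v,z\}$ is separating by Claim~\ref{c:sep}(c). At most five edges leave $T$, and every component of $\Gamma - T$ receives at least two of them. So some component $C$ receives exactly two.

All vertices of $Z$ have $\mu \ge 1$, so the minimality of $Z$ implies that $V(C) \not\subseteq Z$. Thus $Z \ne V(\Gamma)$, and $C$ contains the connected graph $\Gamma - Z$. The set $V(\Gamma) \setminus V(C)$ is contained in $Z$, contains $v$, and is left by two edges. It therefore equals $Z$, and both terminals lie in $T$.

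The two terminals separate the third vertex of $T$ from $C$. By Claim~\ref{c:nonsep} they are not adjacent, and so they are $y$ and $z$.~\smallqed

\medskip
By Claim~\ref{c:path}, the graph $P$ contains no cycle and no path on four vertices, since either would give at least three terminals. Consequently $P$ is a path on two or three vertices whose ends are the terminals. In particular, no vertex of $Z_2$ is a terminal.

Every vertex of $Z_2$ thus sends both of its marked edges to $Z_1$. Hence $2|Z_2| \le |Z_1| \le 3$, and $|Z_2| \le 1$. On the other hand, the third edge at a vertex of $Z_2$ is plain or blocked, and so leads to another vertex of $Z_2$. Therefore $Z_2 = \emptyset$.

Since $|Z|$ is even, $Z$ consists of two vertices with $\mu = 1$, joined by a plain edge and by a marked edge. This pair is separating by Claim~\ref{c:sep}(d), which contradicts Claim~\ref{c:nonsep}. The proof of Theorem~\ref{t:key} is complete.~\QED

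\section{Proof of main result}
\label{S:proof-main}

It remains to pass from marked graphs to cubic graphs, which takes a single reduction.

\medskip
\noindent\textbf{Theorem~\ref{t:main}.} \emph{If $G$ is a connected cubic graph of order~$n$, then $\gamma_r(G) \le \frac38 n + \frac12$.}

\medskip
\proof As a marked graph without stubs, $G$ has weight $3n - \frac32 n = \frac32 n$. Let $v$ be a leaf of a spanning tree of $G$, so that $G - v$ is connected. Reduce with $X = \{v\}$ and $v$ black. The price is~$1$, the gain is~$3$, and the reduced graph $G'$ is admissible. By Lemma~\ref{l:cost}, inequality~(\ref{e:price}) and Theorem~\ref{t:key},
\[
4\gamma_r(G) = 4\gs(G) \le 4 + \w(G') + 1 = \tfrac32 n + 2.
\]
Dividing by~$4$ gives the result.~\QED

\medskip
Corollary~\ref{c:main} now follows. The bounds on $\ccon$ come from Theorems~\ref{t:known} and~\ref{t:main}. Parts (a) and (b) hold because $\gamma_r(G)$ is an integer and the fractional part of $\frac38 n$ is $0$, $\frac34$, $\frac12$ or $\frac14$ according as $n \equiv 0$, $2$, $4$ or $6 \pmod 8$. Part (c) holds because $\frac38 n + \frac12 < \frac25 n$ for $n > 20$. In particular, a connected cubic graph that attains the bound of~\cite{BH} has order $10$ or~$20$.

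\begin{thebibliography}{99}

\bibitem{BH} B. Bre\v{s}ar and M. A. Henning, Best possible upper bounds on the restrained domination number of cubic graphs. arXiv preprint, March 2024.

\bibitem{CSZ} K. Cheng, C. Shen and L. Zhang, A one-third bound for domination in cubic graphs of girth at least six. arXiv:2611.30512.

\bibitem{DH} P. Dorbec and M. A. Henning, The $1/3$-conjectures for domination in cubic graphs. arXiv:2401.17820.

\bibitem{FFS} D. C. Fisher, K. Fraughnaugh and S. M. Seager, Domination of graphs with maximum degree three. In: \emph{Proceedings of the Eighth Quadrennial International Conference on Graph Theory, Combinatorics, Algorithms and Applications}, Vol.~I, 411--421.

\bibitem{HJ} J. H. Hattingh and E. J. Joubert, Restrained domination in cubic graphs. \emph{J. Comb. Optim.} \textbf{22} (2011), 166--179.

\bibitem{He} M. A. Henning, Bounds on domination parameters in graphs: a brief survey. \emph{Discuss. Math. Graph Theory} \textbf{42} (2022), 665--708.

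\bibitem{Ke} A. Kelmans, Counterexamples to the cubic graph domination conjecture. arXiv:math/0607512.

\bibitem{KS} A. V. Kostochka and C. Stocker, A new bound on the domination number of connected cubic graphs. \emph{Sib. Elektron. Mat. Izv.} \textbf{6} (2009), 465--504.

\bibitem{Ra} D. Rautenbach, A linear Vizing-like relation between the size and the domination number of a graph. \emph{J. Graph Theory} \textbf{31} (1999), 297--302.

\bibitem{Re} B. Reed, Paths, stars and the number three. \emph{Combin. Probab. Comput.} \textbf{5} (1996), 277--295.

\end{thebibliography}

\end{document}
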